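\documentclass[12pt]{article}

\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\He}{\operatorname{He}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{realconj}{Real Zero Conjecture}
\newtheorem*{crossconj}{Crossing Conjecture}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{boundedagain}{Theorem \ref{thm:bounded}}

\begin{document}

\title{The Real Zero Conjecture and Nodes of Harmonic Oscillator Wavefunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian wavefunction never vanishes as it evolves under the harmonic oscillator. Cerf, Wassner, Davis, Arzani and Chabaud conjectured that every other state, subject to an exponential energy bound, vanishes at some real point at some time. We prove this for all states of finite mean energy, and in a form valid for any number of modes, by counting zeros in complex time. We also disprove their conjecture that, for a state of finite stellar rank, each complex zero of the wavefunction eventually becomes real.
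\end{abstract}

\section{Introduction}

\subsection{Background}

Hudson's theorem \cite{Hudson,Soto} says that the Wigner function of a pure quantum state is nonnegative only if the state is Gaussian. Gaussians are also the only pure states whose Husimi function has no zero \cite{LB}. This paper concerns the analogous question for the real zeros (nodes) of the wavefunction itself. At a single time there is no such characterization, as $e^{-x^4}$ shows, so one has to follow the wavefunction through a period of its evolution.

Let $h_\alpha$ be the normalized Hermite functions on $\R^d$, indexed by multiindices $\alpha$, and let
\[
H=\tfrac12\left(-\Delta+|x|^2-d\right), \qquad Hh_\alpha=|\alpha|\,h_\alpha .
\]
A \emph{state} of $d$ modes is a nonzero function $\psi=\sum_\alpha c_\alpha h_\alpha$ in $L^2(\R^d)$. Its evolution
\begin{equation}\label{eq:u}
u(x,t)=e^{-itH}\psi(x)=\sum_\alpha c_\alpha e^{-i|\alpha|t}h_\alpha(x)
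\end{equation}
has period $2\pi$ in $t$. A \emph{node} of $\psi$ is a point $(x,t)\in\R^d\times\R$ with $u(x,t)=0$. A \emph{Gaussian} is a function $\exp(-\frac12x\cdot\Gamma x+\beta\cdot x+c)$ with complex coefficients, where $\Gamma$ is symmetric and $\Re\Gamma$ is positive definite. The evolution of a Gaussian is Gaussian at all times, so it has no nodes. We ask whether any other state shares this property.

The question has several interpretations:
\begin{itemize}
\item In quantum optics, $e^{-itH}$ is a phase shift. For one mode and $\|\psi\|=1$, the function $|u(\cdot,t)|^2$ is the probability density of a quadrature of the field, which is what a homodyne detector measures. A node can be used to certify, from one quadrature and an energy bound, that the state is not a mixture of Gaussians \cite{Wassner}.
\item In harmonic analysis, $u(\cdot,t)$ is the fractional Fourier transform of $\psi$ of angle $t$. The question is which functions have all their fractional Fourier transforms free of zeros.
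\item In the theory of integrable systems, one takes $d=1$ and $\psi$ equal to a Gaussian times a polynomial of degree $r$. Such a state is said to have \emph{stellar rank} $r$ \cite{CMG}. The $r$ complex zeros of $u(\cdot,t)$ then move as a Calogero--Moser system \cite{Cerf}, and a node occurs when one of them meets the real axis.
\end{itemize}

Cerf, Wassner, Davis, Arzani and Chabaud \cite{Cerf} studied one-mode states that are \emph{energy-bounded}, meaning that $\sum_n s^n|c_n|^2<\infty$ for some $s>1$. They showed that such a $\psi$ is an entire function, and that it has a \emph{complex} zero unless it is Gaussian. Since only real zeros are visible in a measured distribution, they made the following two conjectures, to which we attach names for reference. The first is stated in the companion paper \cite{Wassner}, and the second in \cite{Cerf}.

\begin{realconj}
Every energy-bounded non-Gaussian state of one mode has a node.
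\end{realconj}

\begin{crossconj}
If a state of one mode has finite stellar rank, then each complex zero of its wavefunction becomes real under some phase shift.
\end{crossconj}

The known cases all have finite stellar rank. It is shown in \cite{Cerf} that every zero becomes real if the zeros are initially far enough apart. It is also shown there that some zero becomes real if the zeros are simple and the upper and lower half-planes contain different numbers of them, which covers odd rank with simple zeros. The Crossing Conjecture was further supported by numerical experiments. The extension of the theory to several modes is posed in \cite{Cerf} as an open direction.

We show here that the first conjecture is true, under much weaker hypotheses, and that the second is false.

\subsection{Results on the existence of nodes}

For nodes to be defined, $u$ must have pointwise values. We call a state \emph{regular} if $u$ is (after modification on a null set) continuous on $\R^d\times\R$. This holds whenever $\sum|c_\alpha|<\infty$, because the Hermite functions are uniformly bounded. Hence it holds for energy-bounded states. For $d=1$ it also holds whenever the mean energy $\sum n|c_n|^2$ is finite, because $t\mapsto u(\cdot,t)$ is then continuous with values in the Sobolev space $H^1(\R)$.

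\begin{theorem}\label{thm:main}
\emph{(Real Zero Conjecture)}
A regular state of one mode has no nodes if and only if it is Gaussian. In particular, every non-Gaussian state of finite mean energy has a node.
\end{theorem}

The main step is a classification of the states whose nodes are \emph{bounded}, that is, confined to a region $|x|\le R$. The corresponding classification for the zeros of the one-mode Wigner function is due to Abreu, Chabaud, Dias and Prata \cite{Abreu}.

\begin{theorem}\label{thm:bounded}
Let $\psi$ be a regular state of $d$ modes.
\begin{enumerate}
\item[(a)] If the nodes of $\psi$ are bounded, then $\psi$ is a polynomial times a Gaussian.
\item[(b)] For $d=1$ the converse holds. Thus the nodes are bounded exactly when the stellar rank is finite.
\end{enumerate}
\end{theorem}

For several modes, write $H=H_1+\dots+H_d$, where $H_j$ acts on the variable $x_j$. Homodyne detection of all modes allows a separate phase $\theta_j$ for each.

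\begin{corollary}\label{cor:multi}
\emph{(Real Zero Conjecture for $d$ modes)}
If $\psi$ is a regular non-Gaussian state of $d$ modes, then for some $\theta\in\R^d$ the function $e^{-i(\theta_1H_1+\dots+\theta_dH_d)}\psi$ is continuous and has a real zero.
\end{corollary}

Our method is to continue $u(x,\cdot)$ to the unit disc in the variable $\omega=e^{-it}$, and to count its zeros there. This count can change with $x$ only at a node. For large $|x|$ the zeros near $\omega=0$, suitably magnified, converge to zeros of the Bargmann transform of $\psi$. Bounded nodes therefore allow the Bargmann transform only finitely many zeros on a line.

\subsection{Results on the motion of complex zeros}

Although some zero must become real, an individual zero need not come anywhere near the real axis.

\begin{theorem}\label{thm:trap}
Let $d=1$ and $L>0$. There are a finite linear combination $\psi$ of Hermite functions, a point $x_*\in\C$ with $\Im x_*>L$, and a continuous $2\pi$-periodic function $\lambda:\R\to\C$ such that, for every $t$, $\lambda(t)$ is a simple zero of $u(\cdot,t)$ and
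\[
|\lambda(t)-x_*|<1/L .
\]
In particular, the Crossing Conjecture is false.
\end{theorem}

Because this zero is always simple, it never collides with another, and there is no ambiguity in following it in time. The construction passes through a heat equation with a wall oscillating in an imaginary direction. It gives no estimate of the smallest stellar rank of a counterexample.

\subsection{Results on homodyne detection}

The witnesses of Wassner, Davis, Cerf, Chabaud and Arzani \cite{Wassner} estimate the probability that one quadrature falls in a short interval. They are shown in \cite{Wassner} to detect states that have a node. Theorem \ref{thm:main} removes this proviso for pure states.

\begin{corollary}\label{cor:witness}
Let $\psi$ be a normalized non-Gaussian state of one mode with mean energy at most $E<\infty$. There are a quadrature and an interval such that the probability of an outcome in this interval is strictly smaller for $\psi$ than its infimum over all mixtures of Gaussians with mean energy at most $E$.
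\end{corollary}

\section{Expansion at Large Distances}\label{sec:expansion}

The \emph{Bargmann transform} \cite{Bargmann} of $\psi$ is the entire function
\[
B(z)=\sum_\alpha c_\alpha\frac{z^\alpha}{\sqrt{\alpha!}},\qquad z\in\C^d .
\]
It is square integrable against $e^{-|z|^2}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:growth}
|B(z)|\le\sum_\alpha\frac{|c_\alpha z^\alpha|}{\sqrt{\alpha!}}\le\|\psi\|\,e^{|z|^2/2}.
\end{equation}
In this section we recover $B$ from the behavior of $u$ for large $|x|$, and determine what a bound on its number of zeros implies.

\subsection{Continuation to complex time}

For $x\in\R^d$ and $|\omega|<1$ define
\[
F(x,\omega)=\sum_\alpha c_\alpha\,\omega^{|\alpha|}\,\frac{h_\alpha(x)}{h_0(x)} .
\]
Let $\gamma$ be the standard Gaussian probability measure on $\R^d$. We have $h_\alpha(x)=h_0(x)\He_\alpha(\sqrt2x)/\sqrt{\alpha!}$, where the monic Hermite polynomials are given by $\He_\alpha(\xi)=\int(\xi+iy)^\alpha\,d\gamma(y)$. By \eqref{eq:growth}, the series for $F$ converges absolutely and may be summed under the integral:
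\begin{equation}\label{eq:FB}
F(x,\omega)=\int_{\R^d}B\big(\omega(\sqrt2\,x+iy)\big)\,d\gamma(y).
\end{equation}

\begin{lemma}\label{lem:count}
Let $\psi$ be regular. Then $F$ extends continuously to $\R^d\times\{|\omega|\le1\}$, with $F(x,e^{-it})=u(x,t)/h_0(x)$. Let $\Omega$ be the set of $x$ for which $u(x,\cdot)$ has no zero. Then $\Omega$ is open and symmetric about the origin. For $x\in\Omega$, the number $\nu(x)$ of zeros of $F(x,\cdot)$ in the unit disc, counted with multiplicity, is finite and locally constant, and $\nu(-x)=\nu(x)$.
\end{lemma}

\begin{proof}
For each integer $n$, \eqref{eq:u} gives
\[
\frac1{2\pi}\int_0^{2\pi}u(x,t)e^{int}\,dt=\sum_{|\alpha|=n}c_\alpha h_\alpha(x)
\]
for almost every $x$, the sum being empty if $n<0$. Both sides are continuous, so this holds for all $x$. Hence $h_0(x)F(x,\cdot)$ is the Poisson integral of the function $e^{-it}\mapsto u(x,t)$, which proves the first assertion. The set $\Omega$ is open since $u$ is continuous and periodic in $t$. The number $\nu$ is finite and locally constant by the argument principle and Rouch\'e's theorem. The symmetries follow from $F(-x,-\omega)=F(x,\omega)$.
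\end{proof}

\subsection{Locally uniform convergence to the Bargmann transform}

\begin{lemma}\label{lem:limit}
For every unit vector $e\in\R^d$,
\[
F\Big(\frac{\rho e}{\sqrt2},\frac w\rho\Big)\longrightarrow B(we)\qquad(\rho\to\infty),
\]
locally uniformly in $w\in\C$. Suppose further that $\psi$ is regular and that $x\in\Omega$, $\nu(x)=N$ for all sufficiently large $|x|$. Then $w\mapsto B(we)$ either vanishes identically or has at most $N$ zeros, counted with multiplicity.
\end{lemma}

\begin{proof}
By \eqref{eq:FB}, the left side equals $\int B(we+iwy/\rho)\,d\gamma(y)$. For $|w|\le R$ and $\rho\ge2R$, \eqref{eq:growth} bounds the integrand by $\|\psi\|e^{R^2/2+|y|^2/8}$. For each $y$ the integrand tends to $B(we)$ uniformly in $|w|\le R$. Dominated convergence gives the first assertion.

Suppose that $B(we)$ is not identically zero and has more than $N$ zeros in some disc $|w|<R$. By Hurwitz's theorem, so does $F(\rho e/\sqrt2,w/\rho)$ for all large $\rho$. For $\rho>R$ these zeros correspond to points $\omega=w/\rho$ of the unit disc, contradicting $\nu(\rho e/\sqrt2)=N$.
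\end{proof}

\subsection{Entire functions with few zeros in real directions}

When $d=1$ the next lemma is Hadamard's factorization theorem. When $d>1$ the hypothesis concerns only a thin family of complex lines, and an additional argument is needed.

\begin{lemma}\label{lem:factor}
Let $B\not\equiv0$ be an entire function on $\C^d$ with $|B(z)|\le Ce^{|z|^2/2}$. Suppose that for every unit vector $e\in\R^d$, the function $w\mapsto B(we)$ either vanishes identically or has at most $N$ zeros, counted with multiplicity. Then $B=Pe^Q$ for polynomials $P$ and $Q$ with $\deg Q\le2$.
\end{lemma}

\begin{proof}
For $e\in\C^d$ write $f_e(w)=B(we)$. If $e$ is real, Hadamard's theorem gives $f_e=pe^q$ with $\deg p\le N$ and $\deg q\le2$, unless $f_e\equiv0$. Then $p\cdot wf_e'=w(p'+pq')f_e$. In either case the $2N+4$ functions
\[
w^j\cdot wf_e'(w)\quad(0\le j\le N),\qquad w^jf_e(w)\quad(0\le j\le N+2)
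\]
are linearly dependent. Their Taylor coefficients form a matrix with $2N+4$ rows whose entries are polynomials in $e$. Its minors of size $2N+4$ vanish for real $e$, and so vanish identically. The rows are therefore dependent over the field of rational functions of $e$. Clearing denominators, we obtain polynomials $a(e,w)$ and $b(e,w)$, not both zero, such that
\[
a(e,w)\,(DB)(we)=b(e,w)\,B(we),\qquad D=\sum_jz_j\frac{\partial}{\partial z_j}.
\]
Since $B\not\equiv0$, we have $a\not\equiv0$. Fixing $w\ne0$ with $a(\cdot,w)\not\equiv0$ gives polynomials $a_0\not\equiv0$ and $b_0$ on $\C^d$ with $a_0\,DB=b_0B$.

Let $B_m$ be a nonzero homogeneous part of the Taylor series of $B$. We claim that every zero $z$ of $B$ is a zero of $a_0B_m$. If $B_m(z)\ne0$, then $f_z\not\equiv0$, so $f_z$ vanishes at $w=1$ to a finite order $k\ge1$. Then $wf_z'$ vanishes there to order exactly $k-1$. The identity $a_0(wz)\,wf_z'(w)=b_0(wz)f_z(w)$ now forces $a_0(z)=0$, as claimed.

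Let $p$ be an irreducible factor of $a_0B_m$. The hypersurface $\{p=0\}$ is irreducible as an analytic set. Thus an entire function either is divisible by $p$, or has a zero set meeting this hypersurface in codimension at least two (see \cite{Chirka}). Divide $B$ by each such $p$ as often as possible. This process ends, since $B$ vanishes to finite order at each point. We obtain $B=PB_1$, with $P$ a polynomial and $B_1$ an entire function whose zero set has codimension at least two, and is therefore empty. So $B_1=e^Q$ with $Q$ entire. On every complex line through $0$ on which $P\not\equiv0$, Hadamard's theorem shows that $Q$ is a polynomial of degree at most two. These lines are dense, so $\deg Q\le2$.
\end{proof}

\section{Proof of the Existence of Nodes}\label{sec:existence}

We use the following standard facts \cite{Bargmann,Folland}. Under the Bargmann transform, the creation operator $a_j^\dagger=(x_j-\partial_j)/\sqrt2$ becomes multiplication by $z_j$. The Gaussians become the functions $\exp(\frac12z\cdot Az+b\cdot z+c)$ with $A$ symmetric and $|z\cdot Az|<|z|^2$ for $z\ne0$.

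\subsection{States with bounded nodes}

\begin{boundedagain}
A regular state with bounded nodes is a polynomial times a Gaussian. For $d=1$, every polynomial times a Gaussian has bounded nodes.
\end{boundedagain}

\begin{proof}
Suppose that there are no nodes with $|x|>R$. By Lemma \ref{lem:count}, $\nu$ takes a constant value $N$ on $|x|>R$. (This region is connected when $d>1$. When $d=1$ we use $\nu(-x)=\nu(x)$.) Lemmas \ref{lem:limit} and \ref{lem:factor} give $B=Pe^Q$, with $Q=\frac12z\cdot Az+b\cdot z+c$.

The real quadratic form $\Re(z\cdot Az)-|z|^2$ must be negative definite. Otherwise it is nonnegative on some vector $v\ne0$. On almost every real line parallel to $v$, the function $|B|^2e^{-|z|^2}$ would then be a nonzero polynomial times the exponential of a convex function, which is not integrable. By Fubini's theorem this contradicts the square integrability of $B$.

Multiplying $z$ by a phase, we get $|z\cdot Az|<|z|^2$ for $z\ne0$. So $e^Q$ is the Bargmann transform of a Gaussian $g$, and $\psi=P(a^\dagger)g$ is a polynomial times $g$. This proves (a).

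For (b), let $g=\exp(-\frac12\Gamma x^2+\beta x+c)$. The operator $a^\dagger$ maps $pg$ to $\tilde pg$, where $\deg\tilde p=\deg p+1$ and the leading coefficient is multiplied by $(1+\Gamma)/\sqrt2\ne0$. A state of stellar rank $r$ can therefore be written as $P(a^\dagger)g$ with $\deg P=r$. Its evolution is $P(e^{-it}a^\dagger)g_t$, where $g_t=e^{-itH}g$ is a Gaussian depending continuously and periodically on $t$. Thus $u(\cdot,t)=p_tg_t$, where $p_t$ is a polynomial of degree exactly $r$ with continuous periodic coefficients. The roots of $p_t$ are bounded uniformly in $t$.
\end{proof}

\subsection{One mode}

Let $\mathcal T$ be the group of unitary operators on $L^2(\R)$ of the form
\[
T\psi(x)=c\,e^{i(ax^2+bx)}\psi(\kappa x+x_0),\qquad a,b,x_0\in\R,\quad \kappa>0,\quad |c|^2=\kappa .
\]
It consists of the phase-space translations composed with the metaplectic operators of triangular matrices with positive diagonal. The phase shifts are, up to scalars, the metaplectic operators of rotations. Every matrix in $SL_2(\R)$ is such a triangular matrix times a rotation, and metaplectic operators normalize the phase-space translations \cite[Chapter 4]{Folland}. Hence for every $T\in\mathcal T$ and $t\in\R$ there are $T'\in\mathcal T$ and $t'\in\R$ with
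\begin{equation}\label{eq:iwasawa}
e^{-itH}T=T'e^{-it'H}.
\end{equation}

\begin{mainagain}
A regular state of one mode with no nodes is Gaussian.
\end{mainagain}

\begin{proof}
By Theorem \ref{thm:bounded}, $\psi$ has a finite stellar rank $r$. A suitable $T\in\mathcal T$ turns its Gaussian factor into a multiple of $e^{-x^2/2}$. Operators in $\mathcal T$ preserve the absence of real zeros, so by \eqref{eq:iwasawa} the state $T\psi$ also has no nodes. We may thus assume that
\[
\psi=\sum_{n=0}^rc_nh_n,\qquad c_r\ne0 .
\]
Now $\Omega=\R$, so $\nu$ takes a single value $N$. The polynomial $B$ has $r$ zeros, and Lemma \ref{lem:limit} gives $N\ge r$.

If $r\ge1$, then $h_r$ has a real zero $x_0$. The polynomial
\[
F(x_0,\omega)=\sum_{n=0}^rc_n\frac{h_n(x_0)}{h_0(x_0)}\,\omega^n
\]
has degree less than $r$. It is not identically zero, since it does not vanish on the unit circle. Hence $N=\nu(x_0)<r$, a contradiction. So $r=0$, and $\psi$ is Gaussian.
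\end{proof}

\subsection{Several modes}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
If $\psi$ has a node, we take all the $\theta_j$ equal. Otherwise Theorem \ref{thm:bounded} gives $\psi=Pg$, with $P$ a polynomial and $g$ a Gaussian. Since $\psi$ is not Gaussian, $\partial_jP\not\equiv0$ for some $j$. We can therefore fix real values of the other variables so that $P$ is nonconstant in $x_j$. The resulting function of $x_j$ is a regular non-Gaussian state of one mode, and by Theorem \ref{thm:main} it has a node $(x_j,t)$. Its evolution is the restriction of $e^{-itH_j}\psi$, which is again a polynomial times a Gaussian. So we take $\theta_j=t$ and all other phases zero.
\end{proof}

\section{A Zero That Never Becomes Real}\label{sec:trap}

Here we prove Theorem \ref{thm:trap}. Near a point far from the real axis, a Hermite function of high degree looks like a single exponential. After rescaling, combinations of them approximate sums of the form
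\begin{equation}\label{eq:model}
\sum_kA_k\,e^{ikt-\mu_kY},\qquad \mu_k=\sqrt{\zeta+ik},\quad \zeta>0,
\end{equation}
with the principal square root. It will be enough to find such a sum with a zero $Y$ that moves on a closed curve.

The proof has three parts. The first produces an exponentially growing solution of a parabolic problem on a half-line. The second converts it into a sum \eqref{eq:model} with a closed curve of zeros. The third returns to Hermite functions.

\subsection{Part 1: A growing solution}

For a bounded real function $b(t)$, consider the problem
\begin{equation}\label{eq:parabolic}
v_t=v_{yy}+ib(t)\,v_y\quad(y>0),\qquad v(0,t)=0 .
\end{equation}
We use the standard variational theory \cite[Chapter 3]{LM}. For initial data in $L^2(0,\infty)$, and with a source term $s\in L^2(0,\pi;H^{-1})$ added to the right side, there is a unique solution on $[0,\pi]$. It is continuous in $t$ with values in $L^2$, and satisfies
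\begin{equation}\label{eq:energy}
\sup_t\|v\|^2+\int_0^\pi\Big(\|v\|_{H^1}^2+\|v_t\|_{H^{-1}}^2\Big)dt\le C\Big(\|v(\cdot,0)\|^2+\int_0^\pi\|s\|_{H^{-1}}^2\,dt\Big),
\end{equation}
where $C$ depends only on $\sup|b|$. The same holds on the whole line. Let $V_b$ be the operator on $L^2(0,\infty)$ that takes $v(\cdot,0)$ to $v(\cdot,\pi)$ when $s=0$.

\begin{lemma}\label{lem:norm}
There is a real even trigonometric polynomial $b$ of mean zero with $\|V_b\|>1$.
\end{lemma}

\begin{proof}
First take the step function $b=\beta\operatorname{sign}(\cos t)$, with $\beta>0$. For a constant $c$,
\[
\partial_y^2+ic\,\partial_y=e^{-icy/2}\Big(\partial_y^2+\frac{c^2}4\Big)e^{icy/2}.
\]
Let $S$ be the Dirichlet heat semigroup of the half-line at time $\pi/2$. Using $c=\beta$ and then $c=-\beta$, we find
\[
V_b=e^{\pi\beta^2/4}\;e^{i\beta y/2}\,S\,e^{-i\beta y}\,S\,e^{i\beta y/2}.
\]
For $\phi_0=ye^{-y^2}$ we have $S\phi_0=c_0\,ye^{-ay^2}$ with $a,c_0>0$. Since $S$ is self-adjoint, integration by parts gives
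\[
\langle Se^{-i\beta y}S\phi_0,\phi_0\rangle=c_0^2\int_0^\infty y^2e^{-2ay^2}e^{-i\beta y}\,dy=\frac{2c_0^2}{(i\beta)^3}+\mathcal O(\beta^{-4})\qquad(\beta\to\infty).
\]
Thus $\|V_b\|$ is at least a constant times $\beta^{-3}e^{\pi\beta^2/4}$ for large $\beta$. Fix $\beta$ with $\|V_b\|>1$.

Let $b_n$ be the Fej\'er means of $b$. They are real even trigonometric polynomials of mean zero, bounded by $\beta$, and they converge to $b$ in $L^2(0,\pi)$. Let $v_n$ and $v$ be the solutions for $b_n$ and $b$ with the same initial data. Then $v_n-v$ solves the problem for $b_n$ with zero initial data and source $i(b_n-b)v_y$. Since $\|v_y\|_{H^{-1}}\le\|v\|$, estimate \eqref{eq:energy} gives $\|V_{b_n}-V_b\|\le C\|b_n-b\|_{L^2}$. So $\|V_{b_n}\|>1$ for large $n$.
\end{proof}

From now on $b$ is the trigonometric polynomial of Lemma \ref{lem:norm}, and $V=V_b$.

\begin{lemma}\label{lem:floquet}
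For some $\zeta>0$, problem \eqref{eq:parabolic} has a nonzero solution $v=e^{\zeta t}W(y,t)$, where $W$ is $2\pi$-periodic in $t$ and $W\in L^2(0,2\pi;H_0^1(0,\infty))$.
\end{lemma}

\begin{proof}
The operator $\partial_y^2+ib(t)\partial_y$ is symmetric on $H_0^1$, and $b(2\pi-t)=b(t)$. Hence, if $v$ is a solution on $[0,\pi]$ and $\tilde v$ is one on $[\pi,2\pi]$, then $\langle v(\cdot,t),\tilde v(\cdot,2\pi-t)\rangle$ is constant. It follows that the evolution over $[\pi,2\pi]$ is $V^*$, and that over a full period is $V^*V$. We show that $\|V\|^2>1$ is an eigenvalue of $V^*V$. The solution starting from an eigenfunction then has the required form, with $e^{2\pi\zeta}=\|V\|^2$.

It suffices to show that the essential spectrum of $V^*V$ lies in $[0,1]$. By Weyl's criterion, this follows if $\limsup\|Vf_n\|\le1$ for every sequence of unit vectors $f_n$ tending weakly to zero. Let $v_n$ be the solution with initial data $f_n$. By \eqref{eq:energy} and the Aubin--Lions compactness lemma \cite{Simon}, $v_n\to0$ in $L^2((0,3)\times(0,\pi))$.

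Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. Then $\chi v_n$ solves the equation on the whole line, with initial data $\chi f_n$ and source
\[
s_n=-2(\chi'v_n)_y+(\chi''-ib\chi')v_n ,
\]
which tends to zero in $L^2(0,\pi;H^{-1})$. On the whole line, the evolution over $[0,\pi]$ is the Fourier multiplier $\exp(-\pi p^2-p\int_0^\pi b)$. It has norm one, because $\int_0^\pi b=0$. So \eqref{eq:energy} gives $\limsup\|\chi v_n(\cdot,\pi)\|\le1$.

The function $t(1-\chi)v_n$ solves the half-line problem with zero initial data and source $(1-\chi)v_n-ts_n$, which also tends to zero. So $(1-\chi)v_n(\cdot,\pi)\to0$ in $L^2$. Together these give $\limsup\|Vf_n\|\le1$.
\end{proof}

\subsection{Part 2: A closed curve of zeros}

The function $W$ of Lemma \ref{lem:floquet} satisfies
\begin{equation}\label{eq:W}
W_t+\zeta W=W_{yy}+ib(t)W_y,\qquad W(0,t)=0 .
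\end{equation}

\begin{lemma}\label{lem:entire}
$W$ extends holomorphically to $y\in\C$, $|\Im t|<\frac12$. The extension is bounded on each set where $y$ stays within a fixed distance of $[0,\infty)$. Moreover, $W_y(0,t)$ is not identically zero.
\end{lemma}

\begin{proof}
Write $W=\sum_kW_k(y)e^{ikt}$, $b=\sum_{|j|\le J}b_je^{ijt}$ and $\langle k\rangle=1+|k|$. Then $W_k\in H_0^1$, the norms $\|W_k'\|$ are bounded, and
\begin{equation}\label{eq:system}
(\zeta+ik)W_k-W_k''=g_k,\qquad g_k=i\sum_{|j|\le J}b_jW_{k-j}' .
\end{equation}
Pairing with $W_k$ gives $\|W_k'\|^2+(\zeta+ik)\|W_k\|^2=\langle g_k,W_k\rangle$. Hence
\[
\|W_k\|\le\frac{\|g_k\|}{|\zeta+ik|},\qquad
\|W_k'\|\le\frac{\|g_k\|}{|\zeta+ik|^{1/2}},\qquad
\|W_k''\|\le2\|g_k\| .
\]
If $m(K)=\sup_{|k|\ge K}\|W_k'\|$, the middle inequality shows that $m(K+J)\le CK^{-1/2}m(K)$. So $\|W_k'\|$, and with it $\|W_k\|_{H^2}$, decays faster than any exponential in $|k|$. By the Sobolev inequality, so does $\sup_{y\ge0}(|W_k|+|W_k'|)$.

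By \eqref{eq:system}, each $W_k$ is smooth on $[0,\infty)$. For $0\le\sigma\le1$ set
\[
p_n(\sigma)=\sup_{y\ge0}\sum_ke^{\sigma|k|}\Big(\langle k\rangle^{1/2}|W_k^{(n)}(y)|+|W_k^{(n+1)}(y)|\Big).
\]
We have just shown that $p_0(1)<\infty$. Differentiating \eqref{eq:system} $n$ times gives
\[
|W_k^{(n+2)}|\le C\langle k\rangle|W_k^{(n)}|+C\sum_{|j|\le J}|W_{k-j}^{(n+1)}| ,
\]
with $C$ independent of $n$ and $k$. Since $\langle k\rangle^{1/2}e^{-\delta|k|}\le C\delta^{-1/2}$ for $0<\delta\le1$, it follows that
\[
p_{n+1}(\sigma-\delta)\le C\delta^{-1/2}p_n(\sigma)\qquad(0<\delta\le\sigma\le1).
\]
Applying this $n$ times with $\delta=1/(2n)$ yields $p_n(\frac12)\le C^nn^{n/2}p_0(1)$, with a new constant $C$.

The series $\sum_nR^nC^nn^{n/2}/n!$ converges for every $R$. So each $W_k$ extends to an entire function. Expanding in Taylor series about points of $[0,\infty)$, we also see that $\sum_ke^{|k|/2}|W_k(y)|$ is bounded for $y$ within distance $R$ of $[0,\infty)$. This proves the first two assertions.

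Finally, if $W_y(0,t)\equiv0$, then $W_k(0)=W_k'(0)=0$ for all $k$. By \eqref{eq:system} all derivatives of all $W_k$ then vanish at $0$, and $W\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:loop}
There are $\zeta>0$, $\varepsilon>0$, an integer $K\ge1$, complex numbers $A_k$ and a continuous $2\pi$-periodic function $z:\R\to\C$ with the following property. For every real $t$, the function
\begin{equation}\label{eq:fK}
f_K(Y,t)=\sum_{|k|\le K}A_k\,e^{ikt-\mu_kY},\qquad\mu_k=\sqrt{\zeta+ik},
\end{equation}
has no zero on the circle $|Y-z(t)|=\varepsilon$ and exactly one zero, counted with multiplicity, inside it.
\end{lemma}

\begin{proof}
Since $b$ has mean zero, $z(t)=i\int_0^tb$ is a trigonometric polynomial. Put
\[
f(Y,t)=W(Y-z(t),t).
\]
This function is holomorphic for $Y\in\C$, $|\Im t|<\frac12$, and periodic in $t$. Equation \eqref{eq:W} persists under analytic continuation, and gives
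\[
f_t+\zeta f=f_{YY},\qquad f(z(t),t)=0 .
\]
The $k$th Fourier coefficient of $f(Y,\cdot)$ is therefore a combination of $e^{\mu_kY}$ and $e^{-\mu_kY}$. By Lemma \ref{lem:entire}, $f$ is bounded for real $t$ and $Y\ge0$. Since $\Re\mu_k>0$, only $e^{-\mu_kY}$ occurs. So $f$ is an infinite sum of the form \eqref{eq:model}.

The function $f_Y(z(t),t)=W_y(0,t)$ is holomorphic, periodic and not identically zero. It therefore has no zero on some line $\Im t=\sigma$ with $|\sigma|<\frac12$. Replace $t$ by $t+i\sigma$ in both $f$ and $z$. This only multiplies $A_k$ by $e^{-k\sigma}$, and now $z(t)$ is a simple zero of $f(\cdot,t)$ for every real $t$.

By compactness there is an $\varepsilon>0$ such that $f(Y,t)/(Y-z(t))$ is bounded away from zero for real $t$ and $|Y-z(t)|\le\varepsilon$. Since $f$ is smooth, its Fourier series converges uniformly for real $t$ and bounded $Y$. Rouch\'e's theorem gives the conclusion for the partial sum $f_K$ when $K$ is large.
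\end{proof}

\subsection{Part 3: Return to Hermite functions}

Fix $\zeta$ and $K$ as in Lemma \ref{lem:loop}. Let $\xi=\sqrt{K+i\zeta}$, so that $\Im\xi>0$. For an integer $M\ge1$ and $|k|\le K$, define
\[
x_M=\sqrt{2M}\,\xi,\qquad \kappa_M=\frac{e^{-i\pi/4}}{\sqrt{2M}},\qquad n_k=M(K+k),
\]
and
\[
R_{k,M}(Y)=\frac{h_{n_k}(x_M+\kappa_MY)}{h_{n_k}(x_M)} .
\]
The denominator is nonzero because Hermite functions have only real zeros. The next lemma is a case of the classical exterior asymptotics of Hermite polynomials. We include a direct proof.

\begin{lemma}\label{lem:hermite}
For each $|k|\le K$, we have $R_{k,M}(Y)\to e^{-\mu_kY}$ locally uniformly in $Y\in\C$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Write $x=x_M+\kappa_MY$, and let $x_1,\dots,x_{n_k}$ be the zeros of $h_{n_k}$. Then
\begin{equation}\label{eq:q}
q_M(Y):=\frac{R_{k,M}'(Y)}{R_{k,M}(Y)}=\kappa_M\Big(-x+\sum_{j=1}^{n_k}\frac1{x-x_j}\Big).
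\end{equation}
On the disc $|Y|\le M\Im\xi$ we have $\Im x\ge\frac12\sqrt{2M}\,\Im\xi$ and $|x|\le2\sqrt{2M}\,|\xi|$. Since $n_k\le2KM$, the function $q_M$ is holomorphic on this disc and bounded by a constant independent of $M$. By the theorems of Montel and Liouville, every subsequence of $(q_M)$ has a further subsequence converging locally uniformly on $\C$ to a constant $q$.

The equation $h_n''=(x^2-2n-1)h_n$ gives
\[
q_M'+q_M^2=\kappa_M^2(x^2-2n_k-1)=\zeta+ik+\mathcal O(M^{-1}),
\]
locally uniformly in $Y$. So $q=\pm\mu_k$. The expression in parentheses in \eqref{eq:q} has negative imaginary part, so $\Im(e^{i\pi/4}q)\le0$. But $|\arg\mu_k|<\pi/4$, so $\Im(e^{i\pi/4}\mu_k)>0$. Hence $q=-\mu_k$. The whole sequence $q_M$ therefore converges to $-\mu_k$, and the lemma follows since $R_{k,M}(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
With the coefficients of Lemma \ref{lem:loop}, set
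\[
\psi=\sum_{|k|\le K}\frac{A_k}{h_{n_k}(x_M)}\,h_{n_k}.
\]
Writing $\tau=-Mt$, its evolution satisfies
\[
e^{iMKt}\,u(x_M+\kappa_MY,t)=\sum_{|k|\le K}A_k\,e^{ik\tau}R_{k,M}(Y).
\]
By Lemma \ref{lem:hermite}, the right side converges to $f_K(Y,\tau)$ as $M\to\infty$, uniformly for real $\tau$ and bounded $Y$. By compactness, $|f_K(Y,\tau)|$ has a positive lower bound on the circles $|Y-z(\tau)|=\varepsilon$.

So for large $M$, Rouch\'e's theorem shows that for every $t$ the left side has no zero on the circle $|Y-z(-Mt)|=\varepsilon$, and exactly one zero $Y(t)$ inside it. This zero is simple. By the argument principle it is continuous in $t$, and by uniqueness it is $2\pi$-periodic. Then $\lambda(t)=x_M+\kappa_MY(t)$ is a simple zero of $u(\cdot,t)$, and
\[
|\lambda(t)-x_M|\le\frac{\max|z|+\varepsilon}{\sqrt{2M}},\qquad \Im x_M=\sqrt{2M}\,\Im\xi .
\]
Taking $M$ large and $x_*=x_M$ completes the proof.
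\end{proof}

Theorem \ref{thm:trap} concerns a single zero. It does not decide whether a state of stellar rank $r$ always has at least $2r$ nodes per period, counted with multiplicity, as it does when its zeros are far apart \cite{Cerf}.

\section{Detection by a Single Quadrature}

We finish by deducing Corollary \ref{cor:witness}. The passage from a node to a violated witness is due to \cite{Wassner}, and we give a short argument for it.

\begin{proof}[Proof of Corollary \ref{cor:witness}]
By Theorem \ref{thm:main}, $\psi$ has a node $(x_0,t_0)$. Since $u$ is continuous,
\[
\int_{x_0-\eta}^{x_0+\eta}|u(x,t_0)|^2\,dx=o(\eta)\qquad(\eta\to0).
\]

Consider a normalized Gaussian with mean energy at most $2E$. Each of its quadratures is normally distributed. The mean $m$ and variance $v$ satisfy $m^2+v\le4E+1$, and the uncertainty principle then gives $v\ge1/(16E+4)$. The density of the quadrature is therefore at least some $c=c(E,x_0)>0$ on $[x_0-1,x_0+1]$.

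In a mixture of Gaussians with mean energy at most $E$, the components of energy at most $2E$ carry at least half the weight, by Markov's inequality. For $\eta\le1$, every such mixture thus assigns probability at least $c\eta$ to the interval $[x_0-\eta,x_0+\eta]$. For small $\eta$ this exceeds the probability for $\psi$.
\end{proof}

\end{document}
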